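\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathop{\rm NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short proof of the bound of 64 lines on smooth quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Segre, Rams and Sch\"utt that a smooth
quartic surface contains at most 64 lines when the characteristic is not $2$ or $3$.
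The proof uses one divisor attached to a line, one eigenvalue estimate,
and a count of the planes that cut the surface in four lines.
All computations are done by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This note gives new, short proofs of two results of Rams and Sch\"utt \cite{RS}.
The first concerns a single line on a quartic surface.

\begin{Proposition}
\label{prop1}
Let $\ell$ be a line on a smooth quartic $S\subset\PP^3$ over an algebraically
closed field of characteristic $\neq 2,3$.
\begin{enumerate}[(a)]
\item At most $20$ other lines on $S$ meet $\ell$.
\item If more than $18$ do, then in suitable coordinates $\ell=\{z=w=0\}$ and $S$ has the equation
\begin{equation}
\label{eq:Z}
zx^3+wy^3+xy\,q(z,w)+g(z,w)=0,
\end{equation}
with binary forms $q$ of degree $2$ and $g$ of degree $4$.
\end{enumerate}
\end{Proposition}

The second is our main goal.

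\begin{Theorem}
\label{thm}
Over any field of characteristic $\neq 2,3$, the number of lines on a
geometrically smooth quartic surface in $\PP^3$ is at most $64$.
\end{Theorem}

The bound is attained by Schur's quartic $x^4-xy^3=z^4-zw^3$ \cite{Schur}.
Segre \cite{Segre} stated it over $\C$ in 1943, but relied on the false claim
that no line meets more than 18 others. The first complete proof is the one in
\cite{RS}. It obtains Proposition \ref{prop1} from a resultant, with a computer-aided check of
multiplicities, and from a classification of singular fibres by means of
base change and a $3$-isogeny. The theorem then follows from a case analysis
with the flecnodal divisor.

Veniani \cite{Veniani} extended the theorem to quartics with rational double points,
replacing the flecnodal divisor by lattice theory and a study of special pairs of lines.
Degtyarev, Itenberg and Sert\"oz \cite{DIS} classified the complex quartics with more than
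52 lines, using lattice theory and a computer, and Degtyarev \cite{Deg}
carried this method to positive characteristic.
The general bound of Bauer and Rams \cite{BR} gives 74 for quartics.

The proof below needs no flecnodal divisor, base change, isogeny or lattice
classification. It rests on three arguments.
\begin{itemize}
\item
The Hessians of the cubics residual to a line $\ell$ cut out a divisor $D$ on $S$.
It contains every line meeting $\ell$, it contains $\ell$ at most once, and $D.\ell=18$.
Since $\ell^2=-2$, the bounds 18 and 20 follow together
(Section \ref{s:hess}).
\item
If no plane cuts $S$ in four lines, then the trace of a cubic polynomial
in the adjacency matrix of the lines gives the theorem (Section \ref{s:I}).
\item
Otherwise we count such planes in two ways. If there were 65 or more lines, one count would give at least 60
planes and the other at most 60, and equality cannot hold in both (Section \ref{s:II}).
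\end{itemize}

Several ingredients come from earlier work, although we prove them again.
The use of the Hessian and the count from four coplanar lines are Segre's.
The normal form \eqref{eq:Z} and its derivation from the ramification of $\ell$, the automorphism of order 3, and the
congruence in Lemma \ref{lem:sigma}\,(c) are from \cite[Lemma 4.5, \S 6.1]{RS}.
Lemma \ref{lem:ram} plays the role of \cite[Lemma 3.2]{RS}.
Our treatment of $D$ is modelled on that of the flecnodal divisor in \cite[\S 5]{RS} and \cite{BR}.
Section \ref{s:I} applies a standard trace method of spectral graph theory. It is close in spirit to
Elkies' bound by spherical codes (see \cite[\S 2.3]{DR}), and the bound on the second eigenvalue
that it uses also appears in \cite{DP}. For the case treated in that section,
lattice theory gives stronger bounds than ours \cite{DIS,Deg}.

\noindent
{\em Convention:} Extending the ground field does not decrease the number of lines.
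So from now on $k$ is algebraically closed of characteristic $\neq 2,3$,
and $S=\{f=0\}\subset\PP^3_k$ is a smooth quartic with plane section class $H$.

\section{Set-up}
\label{s:set-up}

Besides the Hurwitz formula, we use the following textbook facts.
\begin{enumerate}[(F1)]
\item
$S$ is a K3 surface. Every line $\ell\subset S$ has $\ell^2=-2$, the Euler number is $e(S)=24$,
and $\NS(S)$ has signature $(1,\rho-1)$ with $\rho\leq 22$ \cite[Ch.~1, 17]{Huy}.
\item
In characteristic $\neq 2,3$, a fibration of $S$ by curves of arithmetic genus one
has smooth general fibre \cite{Tate}, and the Euler numbers of its singular fibres
add up to $e(S)$ \cite[Ch.~11]{Huy}.
\item
In characteristic $\neq 2,3$, a smooth plane cubic meets its Hessian curve transversally,
in its nine flexes.
\end{enumerate}

Every plane section of $S$ is reduced: if $f=wG+u^2u'$ with $u$ non-constant,
then $S$ is singular where $w=G=u=0$.

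\begin{Definition}[Split planes]
A plane is \emph{split} if it cuts $S$ in four lines.
For a line $\ell\subset S$, let $\tau(\ell)$ be the number of split planes containing $\ell$.
The \emph{neighbours} of $\ell$ are the other lines on $S$ that meet it, and their number
is the \emph{valency} $v(\ell)$. We call $\ell$ \emph{special} if $v(\ell)\geq 19$.
\end{Definition}

Three pairwise intersecting lines on $S$ are coplanar
(if they are concurrent, they lie in the tangent plane). Hence they lie in a split plane.

Let $\ell=\{z=w=0\}$ lie on $S$. Then
\[
f\equiv z\,\alpha(x,y)+w\,\beta(x,y) \mod (z,w)^2,
\]
and the cubic forms $\alpha,\beta$ have no common zero because $S$ is smooth.
On $S$ we can write $z=st_0$ and $w=st_1$, where $s$ is the section of $\mO_S(\ell)$ defining $\ell$,
and $t_0,t_1$ are sections of $\mO_S(H-\ell)$ without common zero. This gives a fibration
\[
\pi=(t_0:t_1):S\to\PP^1 .
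\]
Its fibres are the cubics residual to $\ell$ in the planes through $\ell$.
The plane corresponding to $t=(t_0,t_1)$ has coordinates $(x:y:s)$. In it, $\ell$ is the line $s=0$,
and the fibre is defined by the polynomial
\[
\Gamma(x,y,s;t)=f(x,y,st_0,st_1)/s .
\]
The neighbours of $\ell$ are exactly the lines contained in fibres.

The restriction $\pi|_\ell=(\beta:-\alpha)$ has degree 3. We call its ramification points
the \emph{ramification points of $\ell$}. The ramification index $e_P$ at $P\in\ell$ is the intersection
multiplicity at $P$ of $\ell$ with the fibre through $P$. The map is separable and tame, so
\begin{equation}
\label{eq:RH}
\sum_{P\in\ell}(e_P-1)=4 .
\end{equation}

\begin{Lemma}[Euler number]
\label{lem:euler}
Every line $\ell\subset S$ satisfies $3\tau(\ell)\leq v(\ell)\leq 12+\frac32\tau(\ell)$.
\end{Lemma}

\begin{proof}
There are $\tau=\tau(\ell)$ fibres made of three lines, each with Euler number at least 3.
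There are $v(\ell)-3\tau$ fibres made of a line and a smooth conic, each with Euler number at least 2.
The other singular fibres have positive Euler number. By (F2),
$3\tau+2(v(\ell)-3\tau)\leq 24$.
\end{proof}

\section{The Hessian divisor and ramification}
\label{s:hess}

We keep the line $\ell$ and the notation of Section \ref{s:set-up}.
Let $h(x,y,s;t)$ be the Hessian determinant of $\Gamma$ with respect to $x,y,s$.
Give $x,y$ the weight $H$, give $s$ the weight $\ell$, and give $t_0,t_1$ the weight $H-\ell$.
Then $\Gamma$ is homogeneous of weight $4H-\ell$, so $h$ is homogeneous of weight
\[
3(4H-\ell)-2(H+H+\ell)=8H-5\ell .
\]
Thus $h$ defines a section of $\mO_S(8H-5\ell)$, which is non-zero by (F2) and (F3).
Let $D$ be its divisor. Then
\[
D.\ell=8+10=18 .
\]
The divisor $D$ depends only on $\ell$. Indeed, a change of coordinates preserving $\ell$ amounts to
a linear substitution in $t$ and a linear substitution in $x,y,s$ of constant determinant,
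so it only multiplies the section $h$ by a non-zero constant.

\begin{Lemma}[Valency formula]
\label{lem:val}
We have
\[
D=\varepsilon\ell+(\text{sum of the neighbours of }\ell)+R,
\]
where $\varepsilon\in\{0,1\}$ and $R$ is an effective divisor not containing $\ell$. Consequently
\begin{equation}
\label{eq:val}
v(\ell)=18+2\varepsilon-R.\ell\leq 20 .
\end{equation}
\end{Lemma}

\begin{proof}
The Hessian of a plane cubic vanishes on every line contained in the cubic.
To see this, take the line as a coordinate line. Along it, the $3\times 3$ matrix of second derivatives has
a $2\times2$ block of zeroes. So $D$ contains all neighbours of $\ell$.

By (F3), $D$ restricts to a reduced divisor on a smooth fibre. Since $\ell$ meets that fibre,
its multiplicity $\varepsilon$ in $D$ is at most 1. Intersecting with $\ell$ gives
$18=-2\varepsilon+v(\ell)+R.\ell$.
\end{proof}

In Segre's terminology, $\ell$ is of the first kind if $\varepsilon=0$ and of the second kind if $\varepsilon=1$.

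\begin{Lemma}[Simple ramification]
\label{lem:ram}
If $\varepsilon=1$, then $R$ passes through every point $P\in\ell$ with $e_P=2$.
\end{Lemma}

\begin{proof}
Choose coordinates such that $P=(1:0:0:0)$ and the tangent plane at $P$ is $w=0$.
Then $\alpha(P)=0\neq\beta(P)$. We work in the chart $x=t_0=1$, where $y$ and $s=z$ generate
the maximal ideal $\mm$ of $\mO_{S,P}$. Write
\[
\Gamma=\gamma(y,s)+t_1U(y,s,t_1).
\]
Here $U(P)=\beta(P)\neq0$, and $\gamma(y,0)$ vanishes to order exactly $e_P=2$ at $y=0$.
Using Euler's identity to eliminate the derivatives in $x$, we get the usual affine
form of the Hessian on $\{\Gamma=0\}$:
\begin{equation}
\label{eq:affine}
h=-4\,(\Gamma_{yy}\Gamma_s^2-2\Gamma_{ys}\Gamma_y\Gamma_s+\Gamma_{ss}\Gamma_y^2).
\end{equation}
At $P$ we have $h=0$ and $\Gamma_y=0\neq\Gamma_{yy}$, hence $\Gamma_s=0$.
So $\gamma$ has no linear term. After rescaling $f$ and adding a multiple of $z$ to $y$,
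\[
\gamma=y^2+cs^2+(\text{terms of degree }3),\qquad c\in k .
\]
On $S$ we have $t_1=-\gamma/U\in\mm^2$. Therefore $\Gamma_y\equiv 2y$ and $\Gamma_s\equiv 2cs$ modulo $\mm^2$,
while $(\Gamma_{yy},\Gamma_{ys},\Gamma_{ss})\equiv(2,0,2c)$ modulo $\mm$. Now \eqref{eq:affine} reads
\[
h\equiv-32\,c\,(y^2+cs^2)\mod \mm^3 .
\]
Since $h$ vanishes on $\ell=\{s=0\}$, we get $c=0$. Hence $D$ has multiplicity at least 3 at $P$.

A neighbour of $\ell$ through $P$ is a component of the fibre $\gamma=0$, whose tangent cone at $P$ is $y^2=0$.
So there is at most one such neighbour. Thus $D-R$ has multiplicity at most 2 at $P$, and $P$ lies on $R$.
\end{proof}

\begin{Corollary}
\label{cor:cyclic}
A special line has $\varepsilon=1$, and it has exactly two ramification points, both of index $3$.
\end{Corollary}

\begin{proof}
By \eqref{eq:val}, $\varepsilon=1$ and $R.\ell\leq1$. By Lemma \ref{lem:ram}, at most one point has index 2.
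By \eqref{eq:RH}, the number of such points is even. So there are none, and \eqref{eq:RH} gives the claim.
\end{proof}

\section{Consequences for special lines}
\label{s:cons}

\subsection{Proof of Proposition \ref{prop1}}

Part (a) is \eqref{eq:val}. For (b), let $\ell$ be special. By Corollary \ref{cor:cyclic}
we can choose coordinates with $\alpha=x^3$ and $\beta=y^3$. Then
\[
f=zx^3+wy^3+(Ax^2+qxy+By^2)+(Cx+C'y)+g,
\]
where $A,q,B,C,C',g$ are forms in $z,w$.
Adding linear forms in $z,w$ to $x$ and $y$, we arrange that $A\in kw^2$ and $B\in kz^2$.
With all forms evaluated at $(t_0,t_1)$, we find
\begin{align*}
h|_{s=0}&=\det\begin{pmatrix}
6t_0x&0&2Ax+qy\\
0&6t_1y&qx+2By\\
2Ax+qy&qx+2By&2(Cx+C'y)
\end{pmatrix}\\
&=-6q^2(t_0x^3+t_1y^3)-24xy\,(Vx+V'y),
\end{align*}
where
\[
V=t_1A^2+t_0qB-3t_0t_1C,\qquad V'=t_0B^2+t_1qA-3t_0t_1C'.
\]
If $t_0t_1\neq0$, the fibre meets $\ell$ in the three distinct points given by $t_0x^3+t_1y^3=0$.
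At these points $xy\neq0$, and $h=0$ because $\varepsilon=1$. So the linear form $Vx+V'y$ has three zeroes.
Hence $V$ and $V'$ vanish identically.
Setting $t_0=0$ in $V$ gives $A=0$, and setting $t_1=0$ in $V'$ gives $B=0$.
It follows that $C=C'=0$, which is \eqref{eq:Z}.
\qed

\subsection{The neighbours of a special line}

The next lemma is the only place where the normal form is used.

\begin{Lemma}[Special lines]
\label{lem:sigma}
Let $\ell$ be special.
\begin{enumerate}[(a)]
\item In each split plane through $\ell$, the three other lines have the same valency.
\item We have $\tau(\ell)=6$, and some neighbour of $\ell$ spans with $\ell$ a plane that is not split.
\item For every such neighbour $n$, the point $\ell\cap n$ is a ramification point of $n$ of index $2$, and
$v(n)\equiv1\pmod 3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The surface \eqref{eq:Z} has the automorphism
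\[
\sigma:(x:y:z:w)\mapsto(\omega x:\omega^2y:z:w)
\]
of order 3. It preserves each plane through $\ell$, and acts on the coordinates $x,y,s$ with three distinct eigenvalues.
So the only invariant lines in such a plane are $\ell$, $\{x=0\}$ and $\{y=0\}$.
The last two play symmetric roles. The fibre
\[
\Gamma=t_0x^3+t_1y^3+q(t)\,xys+g(t)\,s^3=0
\]
contains $\{x=0\}$ only if $t_1=0$ and $g(1,0)=0$. In that case the whole plane section is
\begin{equation}
\label{eq:I2}
s\,x\,(x^2+q(1,0)\,ys)=0 .
\end{equation}
It is reduced, so $q(1,0)\neq0$, and the plane is not split.

Hence in a split plane through $\ell$ none of the three other lines is invariant.
So $\sigma$ permutes them cyclically, which proves (a).

If a neighbour $n$ spans a non-split plane with $\ell$, it is the only line in its fibre, so it is invariant.
This can happen only in the two fibres with $t_0t_1=0$. Thus $0\leq v(\ell)-3\tau(\ell)\leq2$.
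As $v(\ell)\in\{19,20\}$, this proves (b).

For (c), we may assume that $n$ is the line $x=0$ in \eqref{eq:I2}.
The cubic residual to $n$ in this plane restricts to $q(1,0)\,ys^2$ on $n$, so the index at $\ell\cap n$ is 2.
Let $m\neq\ell$ be a neighbour of $n$. It is disjoint from $\ell$, as otherwise $\ell,n,m$ would lie in a split plane.
Since $m.H=1$, it meets exactly one of the three other lines in a given split plane through $\ell$.
So $\sigma(m)\neq m$. Thus $\sigma$ permutes the neighbours of $n$ and fixes only $\ell$ among them,
which gives the congruence.
\end{proof}

\section{64 lines without split planes}
\label{s:I}

\begin{Proposition}[No split plane]
\label{prop:I}
If no plane is split, then $S$ contains at most $64$ lines.
\end{Proposition}

\begin{proof}
Suppose that $S$ contains 65 distinct lines, and let $M$ be the real $65\times65$ adjacency matrix of their
intersection graph. This graph has no loops and no triangles, so $\tr M=\tr M^3=0$.
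By Lemma \ref{lem:euler} all valencies are at most 12, and hence so are all eigenvalues of $M$.

The intersection matrix of the lines is $M-2I$. By (F1), it has rank at most 22 and at most one positive eigenvalue.
So $2$ is an eigenvalue of $M$ of multiplicity at least 43, and at most one eigenvalue, counted with multiplicity, exceeds 2.
Consider
\[
\varphi(X)=(X+5)^2(X-10)=X^3-75X-250 .
\]
We have $\varphi(2)=-392$. Moreover $\varphi(X)\leq0$ for $X\leq10$, and $\varphi(X)\leq\varphi(12)=578$ for $X\leq12$.
Summing $\varphi$ over the eigenvalues gives
\[
-16250=-250\cdot65=\tr\varphi(M)\leq578-43\cdot392=-16278,
\]
a contradiction.
\end{proof}

\section{64 lines with a split plane}
\label{s:II}

\begin{Proposition}[Some split plane]
\label{prop:II}
If some plane is split, then $S$ contains at most $64$ lines.
\end{Proposition}

Let $N$ be the number of lines on $S$, and $T\geq 1$ the number of split planes.
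If a split plane cuts out $\ell_1+\dots+\ell_4$, then every other line on $S$ meets exactly one $\ell_i$. Hence
\begin{equation}
\label{eq:N}
N=4+\sum_{i=1}^4(v(\ell_i)-3).
\end{equation}
In particular, $N$ and $T$ are finite.

\begin{Lemma}[Counting split planes]
\label{lem:T}
For every line $\ell\subset S$,
\[
T=\sum_{m\text{ neighbour of }\ell}\tau(m)\;-\;2\tau(\ell).
\]
\end{Lemma}

\begin{proof}
The sum of all split plane sections is the divisor $\sum_m\tau(m)\,m$, where $m$ runs over all lines on $S$.
Its class is $TH$. Intersect it with $\ell$.
\end{proof}

We now argue by contradiction.

\begin{Assumption}
\label{ass}
$N\geq65$.
\end{Assumption}

\begin{Lemma}[Lines in split planes]
\label{lem:18}
Under Assumption \ref{ass}, every split plane contains a special line.
Each of its four lines $m$ has $v(m)\geq18$ and $\tau(m)\geq4$.
\end{Lemma}

\begin{proof}
By \eqref{eq:N}, the four valencies add up to at least 73, so one of the lines is special.
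Its valency is at most 20. By Lemma \ref{lem:sigma}\,(a), the other three have a common valency $v$.
Thus $3v\geq53$ and $v\geq18$. Lemma \ref{lem:euler} then gives $\tau(m)\geq4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:II}}

Suppose that Assumption \ref{ass} holds. By Lemma \ref{lem:18}, special lines exist.
Any special line $\ell$ lies in exactly six split planes. These contain 18 of its neighbours,
each with $\tau\geq4$. Lemma \ref{lem:T}, applied to $\ell$, gives
\begin{equation}
\label{eq:lower}
T\geq18\cdot4-2\cdot6=60 .
\end{equation}

Now fix one special line and a neighbour $n$ of it as in Lemma \ref{lem:sigma}\,(b).
The line $n$ has a ramification point of index 2, so it is not special, by Corollary \ref{cor:cyclic}.
Since $v(n)\equiv1\pmod3$, we get $v(n)\leq16$. By Lemma \ref{lem:18}, $n$ lies in no split plane.
So $v(n)\leq12$ by Lemma \ref{lem:euler}, and the congruence improves this to $v(n)\leq10$.
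Every line $m$ has $\tau(m)\leq6$, because $3\tau(m)\leq v(m)\leq20$.
Lemma \ref{lem:T}, applied to $n$, gives
\begin{equation}
\label{eq:upper}
T\leq10\cdot6=60 .
\end{equation}

Hence $T=60$. Equality in \eqref{eq:upper} means that $n$ has ten neighbours, all with $\tau=6$.
Equality in \eqref{eq:lower} holds for every special line $\ell$, so in every split plane through $\ell$ the three other
lines have $\tau=4$. As every split plane contains a special line, a line with $\tau=6$ must itself be special.
Thus all ten neighbours of $n$ are special.

Each of them spans a non-split plane with $n$. By Lemma \ref{lem:sigma}\,(c), each of them meets $n$
in a ramification point of $n$. These ten points are distinct, since three concurrent lines lie in a split plane.
But $n$ has at most four ramification points by \eqref{eq:RH}. This is a contradiction.
\qed

\subsection{Proof of the main result}

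Every smooth quartic over $k$ is covered by Proposition \ref{prop:I} or by Proposition \ref{prop:II}.
This proves Theorem \ref{thm}.
\qed

\end{document}
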